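# Which hypotheses about ergodic processes are testable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the existence of uniformly, asymmetrically and asymptotically consistent tests between two arbitrary families of stationary ergodic processes, over an arbitrary alphabet. This solves the characterization problem posed by Ryabko. We also characterize the functionals that can be estimated from one sample path. We then use the criteria to determine all implications among five notions of consistency. In particular, we disprove the two parts of Ryabko's Conjectures 5.1 and 5.2 that remained open after recent work of Yao.

## 1. The problem and previous results

Let $\mathcal X$ be a measurable space, let $\Omega=\mathcal X^{\mathbb N}$, and let $T$ be the shift. Let $E$ be the set of stationary ergodic laws on $\Omega$. Fix disjoint nonempty sets $H_0,H_1\subset E$.

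A *test* is a sequence of measurable functions $\psi_n:\Omega\to\{0,1\}$, where $\psi_n$ depends on the first $n$ coordinates. Following [R2, Chapter 5], we consider five properties of the pair $(H_0,H_1)$.

- **(U)** *Uniform.* Some test has $\sup_{P\in H_i}P(\psi_n\ne i)\to0$ for $i=0,1$.
- **(SA)** *Asymmetric.* For every $\alpha\in(0,1)$, some test has $P(\psi_n=1)\le\alpha$ for all $n$ and all $P\in H_0$, and $\psi_n\to1$ almost surely under every $Q\in H_1$.
- **(S)** *Asymptotic.* Some test has $\psi_n\to i$ almost surely under every law in $H_i$, for $i=0,1$.
- **(WA)** and **(W)** are (SA) and (S) with convergence in probability.

For a finite alphabet, write $W_\rho$ for the ergodic decomposition of a stationary law $\rho$.

**Independent data.** Dembo and Peres [DP] showed that separation by $F_\sigma$ sets is sufficient for (S), and necessary under a density assumption. Further criteria for i.i.d. data appear in [LS, Er, BSGM, Ra].

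**Ergodic data.** The best general results known to me are the following.

- Nobel [No] proved (S) for real-valued processes when $H_0$ and $H_1$ lie in disjoint weakly $\sigma$-compact subsets of $E$.
- For finite alphabets, Ryabko [R1] proved that (SA) holds if $W_\rho(H_0)=1$ for all $\rho\in\overline{H_0}$, and only if $W_\rho(H_1)=0$ for all such $\rho$. These conditions match when $H_1=E\setminus H_0$. He gave a similar pair of conditions for (U).
- At the end of [R2, Chapter 5], Ryabko asks for necessary and sufficient conditions for (U), (SA) and (S) for general pairs, and for an extension to real-valued processes. His Conjecture 5.1 is that (W)⇒(S) and (WA)⇒(SA). His Conjecture 5.2 is that (U)⇒(SA)⇒(S).
- Yao proved that (U) implies (SA) and (S) [Y2], and disproved (W)⇒(S) [Y1]. These papers do not treat (WA)⇒(SA) or (SA)⇒(S). The counterexample in [Y1] expressly leaves aside hypotheses with additional regularity.

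## 2. Results

An *observable* is a bounded measurable function on $\Omega$ that depends on finitely many coordinates. An event is *finite-horizon* if its indicator is an observable.

Let $M$ be the set of finitely additive probabilities on the finite-horizon events. Give $M$ the weakest topology in which $\mu\mapsto\mu(g)$ is continuous for every observable $g$. Then $M$ is compact and convex, and so is
$$K=\{\mu\in M:\ \mu(g\circ T)=\mu(g)\text{ for every observable }g\}\supset E .$$
All closures are taken in $K$. For a finite alphabet, $K$ is the usual simplex of stationary laws with the topology of the distributional distance.

Let $\mathcal C$ be the class of functions $u:K\to[0,\infty)$ that are pointwise limits of decreasing sequences of continuous convex functions. For a finite alphabet, these are exactly the nonnegative upper semicontinuous (usc) convex functions.

**Definition.** A set $V\subset E$ is a *convex-$F_\sigma$ set* if there are $u_1,u_2,\ldots\in\mathcal C$ with
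$$V=\{Q\in E:\ u_k(Q)>0\text{ for some }k\}.$$

For a finite alphabet, dropping convexity from this definition gives the ordinary $F_\sigma$ subsets of $E$.

The *overlap* of two sets $B,B'\subset K$ is
$$\kappa(B,B')=\max_{\rho\in\overline{\rm co}\,B,\ \sigma\in\overline{\rm co}\,B'}\ \inf_{0\le\varphi\le1}\big[\rho(\varphi)+\sigma(1-\varphi)\big],$$
where $\varphi$ ranges over observables. It is one minus the total variation distance between the closed convex hulls. We put $\kappa(B,\emptyset)=0$.

**Theorem 1.** Let the alphabet be arbitrary, and put $H=H_0\cup H_1$.

**(a)** (S) holds if and only if $H_i=V_i\cap H$ for some convex-$F_\sigma$ sets $V_0,V_1$.

**(b)** (SA) holds if and only if there is an increasing sequence of affine functions $u_k\in\mathcal C$ with $u_k\le1$ on $\overline{H_0}$ and $u_k\to\infty$ pointwise on $H_1$.

For a finite alphabet, this is equivalent to the following: for every $\alpha>0$ there is a convex-$F_\sigma$ set $V\supset H_1$ with $W_\rho(V)\le\alpha$ for all $\rho\in\overline{H_0}$.

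**(c)** (U) holds if and only if $\kappa(H_0,H_1)=0$.

**(d)** (WA) holds if and only if, for every $\alpha>0$, $H_1$ is the union of an increasing sequence of sets $B_k$ with $\kappa(H_0,B_k)\le\alpha$.

**(e)** (W) holds if and only if there are continuous affine functions $a_n:K\to[0,1]$ that converge pointwise to $i$ on $H_i$, for $i=0,1$.

For a finite alphabet and $H=E$, this is equivalent to the following: $H_1$ is Borel and $\rho\mapsto W_\rho(H_1)$ is of the first Baire class on $K$.

Part (a) is a special case of a theorem on estimation. Let $\Theta$ be a separable metric space and let $H\subset E$. Following Ornstein and Weiss [OW], call $J:H\to\Theta$ *finitely observable* if there are measurable estimators $\hat J_n(x_1,\dots,x_n)$ that converge to $J(Q)$ almost surely under every $Q\in H$.

**Theorem 2.** $J$ is finitely observable if and only if, for every open $O\subset\Theta$, the set $J^{-1}(O)$ is the intersection of $H$ with a convex-$F_\sigma$ set.

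**Theorem 3.** For every alphabet, (WA) implies (W). For the binary alphabet:

1. Some pair satisfies (SA) but not (S).
2. Some pair satisfies (WA) but not (SA).
3. There is a countable set $H_1\subset E$ such that $(E\setminus H_1,H_1)$ satisfies (W) but not (S).

Parts 1 and 2 disprove the remaining halves of Ryabko's conjectures. Part 3 strengthens Yao's counterexample to a countable hypothesis tested against its entire complement. Thus some property of *all* ergodic binary processes can be decided in probability but not almost surely.

Consequently, the only general implications among the five properties are
$$\text{(U)}\Rightarrow\text{(SA)}\Rightarrow\text{(WA)}\Rightarrow\text{(W)},\qquad \text{(U)}\Rightarrow\text{(S)}\Rightarrow\text{(W)},$$
and their compositions. The one further example needed is classical: if $H_0$ consists of the biased coins and $H_1$ of the fair coin, then (S) holds and (WA) fails.

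**Method and credit.** The key idea comes from the work of Pomatto, Al-Najjar and Sandroni [PAS] on strategic forecasters. They let Nature choose any finitely additive probability, so that her strategy space is compact, and then apply Fan's minimax theorem. In our game Nature is not required to be stationary either, and her opponent chooses a coboundary (Lemma 1). This turns convex functions on $K$ into statistics that converge almost surely.

Part (c) of Theorem 1 is a direct adaptation of the Kraft–Le Cam criterion in the form given by Larsson, Ramdas and Ruf [LRR]. Parts (d) and (e) are ergodic analogues of i.i.d. criteria in [Er, Ra] and [LS]. The main contributions are parts (a) and (b) and Theorems 2 and 3. All results concern the existence of tests, and no claim is made about computability.

## 3. From convex functions to statistics

We use the following standard results.

**Fan's theorem** [Fa]. Let $X$ be compact and convex, and let $Y$ be convex. Let $F:X\times Y\to\mathbb R$ be convex and lower semicontinuous in $x$ and concave in $y$. Then $\min_x\sup_yF=\sup_y\min_xF$.

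**Approximation** [Al, Chapter I]. Write $\hat g(\mu)=\mu(g)$, and call a finite maximum of functions $\hat g$ *polyhedral*. On $K$ the following hold.

- Continuous convex functions are uniform limits of polyhedral functions.
- Continuous affine functions are uniform limits of functions $\hat g$.
- If $u$ is usc and affine, the functions $\hat g>u$ form a downward directed family with infimum $u$.
- If $K$ is metrizable, every usc convex function is the limit of a decreasing sequence of continuous convex functions.

**Kingman's theorem** [Ki]. Let $Q$ be ergodic, and let $G_n\ge0$ be integrable with $G_{n+m}\le G_n+G_m\circ T^n$. Then $G_n/n\to\inf_nQ(G_n)/n$ almost surely.

**Lemma 1.** Let $\Phi$ be continuous and convex on $M$. Let $g$ be an observable with $\hat g<\Phi$ on $K$. Then there is an observable $b$ such that
$$\mu(g+b-b\circ T)<\Phi(\mu)\qquad\text{for all }\mu\in M .$$

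*Proof.* Put $F(\mu,b)=\Phi(\mu)-\mu(g+b-b\circ T)$. Then $\sup_bF(\mu,b)$ equals $+\infty$ for $\mu\notin K$, and equals $\Phi(\mu)-\mu(g)$ for $\mu\in K$. Its minimum over $M$ is therefore positive. By Fan's theorem, $\min_\mu F(\mu,b)>0$ for some $b$. ∎

Define the empirical measures and ergodic averages
$$L_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{T^ix}\in M,\qquad A_ng(x)=L_n(x)(g).$$

**Lemma 2.**

(i) Every neighbourhood of $K$ in $M$ contains $L_n(x)$ for all $x$, once $n$ is large enough.

(ii) Let $a:K\to[0,1]$ be continuous and affine, and let $\varepsilon>0$. Then some observable $0\le\varphi\le1$ has $|\hat\varphi-a|\le\varepsilon$ on $K$.

*Proof.* (i) We have $|L_n(x)(g-g\circ T)|\le2\|g\|_\infty/n$. So every cluster point of a sequence $L_{n_j}(x_j)$ with $n_j\to\infty$ lies in $K$. The claim follows by compactness.

(ii) Choose $g$ with $|\hat g-a|<\varepsilon/2$ on $K$. By (i), for large $n$ we have $-\varepsilon/2<A_ng<1+\varepsilon/2$ everywhere. Truncate $A_ng$ to $[0,1]$. ∎

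**Lemma 3.** Every $u\in\mathcal C$ has an extension $\bar u:M\to[0,\infty)$ that is the limit of a decreasing sequence of polyhedral functions. For every $Q\in E$,
$$\bar u(L_n)\to u(Q)\qquad Q\text{-almost surely}.$$

*Proof.* Let $v_j\downarrow u$, with each $v_j$ continuous and convex. Choose polyhedral functions $\Phi_j$ with
$$v_j+2^{-j}<\Phi_j<v_j+2^{1-j}\quad\text{on }K.$$
Then $\Phi_{j+1}<\Phi_j$ on $K$.

For $j=1,2,\dots$ in turn, apply Lemma 1 to $\Phi_j$ and each linear piece of $\Phi_{j+1}$. Adding the resulting coboundaries leaves $\Phi_{j+1}$ unchanged on $K$, and makes $\Phi_{j+1}<\Phi_j$ on all of $M$. Finally replace each $\Phi_j$ by $\max(\Phi_j,0)$, and put $\bar u=\inf_j\Phi_j$.

The function $\bar u$ is bounded and convex. Since
$$(n+m)L_{n+m}(x)=nL_n(x)+mL_m(T^nx),$$
the sequence $G_n=n\,\bar u(L_n)$ is subadditive. By Kingman's theorem and monotone convergence, $\bar u(L_n)$ converges $Q$-almost surely to
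$$\inf_nQ(\bar u(L_n))=\inf_j\inf_nQ(\Phi_j(L_n)).$$
Jensen's inequality gives $Q(\Phi_j(L_n))\ge\Phi_j(Q)$. Birkhoff's theorem gives $Q(\Phi_j(L_n))\to\Phi_j(Q)$. So the limit equals $\inf_j\Phi_j(Q)=u(Q)$. ∎

Call $C\subset\Omega$ *closed* if it is a countable intersection of finite-horizon events. For a finite alphabet this is the usual meaning. We can always write $C=\bigcap_nC^{(n)}$, where the events $C^{(n)}$ decrease and $C^{(n)}$ depends on the first $n$ coordinates. An *$F_\sigma$ event* is a countable union of closed events.

**Lemma 4.**

(i) If $F$ is an $F_\sigma$ event, then $\{Q\in E:Q(F)>0\}$ is convex-$F_\sigma$.

(ii) If $V$ is convex-$F_\sigma$, then some $F_\sigma$ event $F$ has $Q(F)=1_V(Q)$ for all $Q\in E$.

*Proof.* (i) For closed $C$, the function $\mu\mapsto\inf_n\mu(C^{(n)})$ belongs to $\mathcal C$ and equals $Q(C)$ at each $Q\in E$. Apply this to each closed piece of $F$.

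(ii) Let $(u_k)$ define $V$, and put
$$F=\bigcup_{k,r\ge1}\{x:\ \bar u_k(L_n(x))\ge1/r\text{ for all }n\ge r\}.$$
Each set in the union is closed, because $\bar u_k(L_n)$ is an infimum of countably many observables. The event $F$ says that $\liminf_n\bar u_k(L_n)>0$ for some $k$. Now apply Lemma 3. ∎

## 4. Proofs of the criteria

### Theorem 2 and Theorem 1(a)

Suppose the estimators $\hat J_n$ are consistent, and let $O\ne\Theta$ be open. The $F_\sigma$ event
$$\bigcup_{r\ge1}\{d(\hat J_n,\Theta\setminus O)\ge1/r\text{ for all }n\ge r\}$$
has probability $1_O(J(Q))$ under each $Q\in H$. Lemma 4(i) gives the required set. For $O=\Theta$, take $V=E$.

For the converse we use an enumeration argument, as in [DP]. Let $(\theta_l)$ be dense in $\Theta$, and fix $m\ge1$. By Lemma 4(ii) there are $F_\sigma$ events $F_l$ such that, for $Q\in H$,
$$Q(F_l)=1\ \text{ if }d(J(Q),\theta_l)<2^{-m},\qquad Q(F_l)=0\ \text{ otherwise}.$$
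List the closed pieces of all the $F_l$ as $C_1,C_2,\dots$, and label each piece of $F_l$ by $\theta_l$. Let $J^m_n(x)$ be the label of the first $C_i$ with $i\le n$ and $x\in C_i^{(n)}$. If there is none, let it be $\theta_1$.

Under $Q\in H$, almost surely $x$ lies in some $C_i$, and every $C_i$ containing $x$ has a label within $2^{-m}$ of $J(Q)$. Each $C_i$ that does not contain $x$ is excluded at a finite time. So $J_n^m$ is eventually constant, with a value within $2^{-m}$ of $J(Q)$.

Let $m(n)$ be the largest $m\le n$ such that $d(J_n^i,J_n^{i+1})\le2^{1-i}$ for all $i<m$. Put $\hat J_n=J_n^{m(n)}$. For each $m$, almost surely for all large $n$, we have $m(n)\ge m$ and
$$d(\hat J_n,J(Q))\le2^{-m}+\sum_{i\ge m}2^{1-i}=5\cdot2^{-m}.$$
This proves Theorem 2. Theorem 1(a) is the case $\Theta=\{0,1\}$. ∎

In the remaining proofs it suffices to construct finite-horizon rejection events $G_1,G_2,\dots$. To obtain a test, choose $n_1<n_2<\cdots$ so that $G_m$ depends on the first $n_m$ coordinates. Then put $\psi_n=1_{G_m}$ for $n_m\le n<n_{m+1}$, and $\psi_n=0$ for $n<n_1$.

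### Theorem 1(b)

*Necessity.* Let $\psi^j$ witness (SA) at level $2^{-j}$. Put
$$u_k(\mu)=\sum_{j=1}^k\ \inf_{N\ge k}\mu\big(\psi^j_k\psi^j_{k+1}\cdots\psi^j_N\big).\tag{1}$$
These functions are affine, belong to $\mathcal C$, and increase with $k$. On $\overline{H_0}$ the $j$th term is at most $2^{-j}$. At each $Q\in H_1$ the $j$th term tends to $1$ as $k\to\infty$, so $u_k(Q)\to\infty$.

*Sufficiency.* Given $(u_k)$ and $\alpha$, define
$$D_m=\{x:\ \text{for some }k\le m,\ \ \bar u_k(L_n(x))\ge2/\alpha\text{ for all }n\ge m\}.$$
These events increase with $m$. By Lemma 3, their union has probability one under every $Q\in H_1$.

Fix $m$. Since $u_m$ is usc and affine and $\overline{H_0}$ is compact, there is an observable $g$ with $\hat g>u_m$ on $K$ and $\hat g<2$ on $\overline{H_0}$. The set
$$\{\mu\in M:\ \bar u_k(\mu)<\mu(g)\text{ for all }k\le m\}$$
is an open neighbourhood of $K$. By Lemma 2(i), there is $n\ge m$ such that $A_ng>\bar u_k(L_n)\ge0$ everywhere, for all $k\le m$.

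Hence the finite-horizon event $G_m=\{A_ng\ge2/\alpha\}$ contains $D_m$. Markov's inequality gives $P(G_m)\le\alpha$ for $P\in H_0$. A point of $D_m$ lies in $G_{m'}$ for all $m'\ge m$. So the events $G_m$ witness (SA).

*Finite alphabets.* Suppose (SA) holds. The functions (1) are finite sums of probabilities of events, so $\int u_k\,dW_\rho=u_k(\rho)\le1$ for $\rho\in\overline{H_0}$. The set $V=\{Q\in E:\sup_ku_k(Q)>1/\alpha\}$ contains $H_1$. It is convex-$F_\sigma$, because $(u_k-1/\alpha)^+\in\mathcal C$. Monotone convergence and Markov's inequality give $W_\rho(V)\le\alpha$.

Conversely, take $V$ for the level $\alpha/2$, and take $F$ from Lemma 4(ii). Write $F$ as an increasing union of closed sets $D_m$. For $\rho\in\overline{H_0}$,
$$\rho(D_m)\le\rho(F)=W_\rho(V)\le\alpha/2.$$
The continuous functions $\rho\mapsto\rho(D_m^{(n)})$ decrease to $\rho(D_m)$. By compactness, for some $n$ we have $\rho(D_m^{(n)})<\alpha$ throughout $\overline{H_0}$. Take $G_m=D_m^{(n)}$ and conclude as before. ∎

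### Theorem 1(c), (d) and (e)

Fan's theorem on $\overline{\rm co}\,B\times\overline{\rm co}\,B'$, followed by Lemma 2(ii), gives
$$\kappa(B,B')=\inf_{\varphi}\Big[\sup_B\hat\varphi+\sup_{B'}(1-\hat\varphi)\Big]=\inf_a\Big[\sup_Ba+\sup_{B'}(1-a)\Big].\tag{2}$$
Here $\varphi$ ranges over $[0,1]$-valued observables, and $a$ over continuous affine maps $K\to[0,1]$. Replacing $\varphi$ by the indicator of $\{\varphi>1/2\}$ at most doubles both errors. Part (c) follows at once.

For (d), let $\psi$ witness (WA) at level $\alpha/2$. The sets
$$B_k=\{Q\in H_1:\ Q(\psi_n=1)\ge1-\alpha/2\text{ for all }n\ge k\}$$
increase to $H_1$. By (2), $\kappa(H_0,B_k)\le\alpha$.

Conversely, for each $j\ge1$ take sets $B^j_k\uparrow H_1$ with $\kappa(H_0,B_k^j)\le\alpha2^{-j-2}$. By (2) there are finite-horizon events $G_{j,k}$ with probability at most $\alpha2^{-j}$ on $H_0$ and at least $1-2^{-j}$ on $B_k^j$. Put $G_k=\bigcup_{j\le k}G_{j,k}$. Then $P(G_k)\le\alpha$ on $H_0$, and $Q(G_k)\to1$ for each $Q\in H_1$.

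For (e), a test gives the functions $a_n=\hat\psi_n$. Conversely, approximate $a_n$ within $1/n$ by Lemma 2(ii), and threshold at $1/2$.

Now let the alphabet be finite and let $H=E$. If the $a_n$ exist, then $H_1$ is Borel, and
$$a_n(\rho)=\int a_n\,dW_\rho\to W_\rho(H_1)\qquad\text{for all }\rho\in K.$$
The converse follows from Mokobodzki's theorem [LMNS, Chapter 4]: an affine $[0,1]$-valued function of the first Baire class on a compact convex set is the pointwise limit of a sequence of continuous affine $[0,1]$-valued functions. ∎

### (WA) implies (W)

Let $\psi^j$ witness (WA) at level $2^{-j}$. Let $R_n$ be the least $r\le n$ such that $\psi^2_r=1$ on more than half of the length-$r$ windows of $x_1,\dots,x_n$. If there is no such $r$, put $R_n=n$. Define
$$\theta_n=\prod_{j\le R_n}\psi^j_n .$$

Under $P\in H_0$, each of these window frequencies converges almost surely to a number at most $1/4$. Hence $R_n\to\infty$ almost surely. For every $j$ we have $P(\theta_n=1)\le P(R_n<j)+2^{-j}$, so $P(\theta_n=1)\to0$.

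Under $Q\in H_1$, choose $r$ with $Q(\psi_r^2=1)>1/2$. Almost surely $R_n\le r$ for all large $n$. So
$$Q(\theta_n=0)\le Q(R_n>r)+\sum_{j\le r}Q(\psi_n^j=0)\to0.\qquad∎$$

### Relation to the earlier criteria

Let the alphabet be finite. A compact subset of $E$ is convex-$F_\sigma$, because its indicator is usc and convex on $K$. An open subset of $E$ is also convex-$F_\sigma$. Indeed, the sets $\{\hat g>0\}$ form a neighbourhood base at each extreme point (Choquet's lemma), and $\max(\hat g,0)\in\mathcal C$. So Theorem 1(a) contains Nobel's sufficient condition. Theorem 1(b), with $V=E\setminus\overline{H_0}$, contains Ryabko's.

For a Polish alphabet, restriction to continuous observables maps $K$ continuously and affinely to the stationary laws over a metrizable compactification of $\mathcal X$. Pulling back functions shows that weakly compact and weakly open subsets of $E$ are again convex-$F_\sigma$.

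For real-valued processes, however, the necessary conditions fail if closures are taken in the weak topology. Constant processes with rational values are perfectly distinguishable from those with irrational values, although the two families have the same weak closure [DP]. This is why we take closures among finitely additive laws.

## 5. The counterexamples

We use two theorems of Lindenstrauss, Olsen and Sternfeld [LOS].

- Up to affine homeomorphism there is exactly one metrizable Choquet simplex with more than one point whose extreme points are dense. It is called the Poulsen simplex.
- Every metrizable Choquet simplex is affinely homeomorphic to a closed face of the Poulsen simplex.

For the binary alphabet, $K$ is the Poulsen simplex and $E$ is its set of extreme points. By Theorem 1 and (2), each of the five properties depends only on the position of $(H_0,H_1)$ in the compact convex set $K$. We may therefore check the criteria in any convenient copy of the Poulsen simplex.

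### 5.1 A convenient copy

Let $Y=[0,\infty]^{\mathbb N}$. Let $K_Y$ be the simplex of stationary Borel laws on $Y^{\mathbb N}$, with the weak topology. Its extreme points are the ergodic laws.

View a $Y$-valued process as a sequence of *tracks*, the $n$th track being the process of $n$th coordinates. Let $y_n$ be the value of track $n$ at time $1$. Let $\pi_k\rho$ be the joint law of the first $k$ tracks. Countably many tracks and slowly switching Markov chains are also used in [Y1].

We need two facts.

**(T1)** The diameters of the fibres of $\pi_k$ tend to $0$ uniformly as $k\to\infty$. This follows from compactness, since the continuous maps $\pi_k$ have nested fibres and separate points.

**(T2)** Every $\rho\in K_Y$ is a limit of ergodic laws with the same time-one marginal. To see this, concatenate independent length-$L$ blocks drawn from $\rho$, choose the phase uniformly, and let $L\to\infty$.

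By (T2), $K_Y$ is the Poulsen simplex. Define
$$K_0=\{\rho\in K_Y:\ \mathbb E_\rho\,y_n\le1\text{ for all }n\},\qquad H_0=\{P\in K_0:\ P\text{ is ergodic}\}.$$
The set $K_0$ is compact and convex. By (T2), $H_0$ is dense in $K_0$. It is also a $G_\delta$ subset of $K_0$, since the extreme points of a metrizable compact convex set form a $G_\delta$.

If $\lambda$ is a stationary law of $k$ tracks, let $\lambda\oplus c^l$ denote its extension by $l$ further tracks identically equal to $c$.

### 5.2 (SA) does not imply (S)

Let $H_1$ consist of the ergodic laws under which $y_n\to\infty$ almost surely. The functions
$$u_k(\rho)=\sum_{j=1}^k\rho\big(y_n\ge2^j\text{ for all }n\ge k\big)$$
are usc, affine and increasing in $k$. They are at most $1$ on $K_0$ by Markov's inequality, and they tend to infinity on $H_1$. So (SA) holds.

Let $u\ge0$ be usc and convex with $u=0$ on $H_1$, and let $\delta>0$. We show that $\{u\ge\delta\}\cap K_0$ is nowhere dense in $K_0$. Then every convex-$F_\sigma$ set disjoint from $H_1$ meets $K_0$ in a meagre set. By Baire's theorem it cannot contain $H_0$, so (S) fails.

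For a stationary law $\lambda$ of $k$ tracks and an integer $c\ge0$, put
$$[\lambda,c]=\{\rho:\ \pi_k\rho=\lambda,\text{ and for all }n>k,\ y_n\ge c\text{ a.s. and }\mathbb E_\rho y_n\le c+1\}.$$
This set is nonempty. Call $(\lambda,c)$ *high* if $u\ge\delta$ on $[\lambda,c]$.

**Claim.** If $(\lambda,c)$ is high, then $(\lambda\oplus c^l,c+1)$ is high for some $l\ge1$.

Suppose not. Choose $\rho_1\in[\lambda\oplus c^1,c+1]$ with $u(\rho_1)<\delta$. Let $\sigma$ be obtained from $\rho_1$ by setting all tracks beyond $k+l$ equal to $c$. By (T1) and upper semicontinuity, we can choose $l\ge1$ so large that $u(\sigma)<\delta$. Next choose $\rho_2\in[\lambda\oplus c^l,c+1]$ with $u(\rho_2)<\delta$.

On each track beyond $k$, one of the laws $\sigma,\rho_2$ is identically $c$. The other is at least $c$ and has mean at most $c+2$. Hence $(\sigma+\rho_2)/2\in[\lambda,c]$. By convexity $u<\delta$ at this point, a contradiction. This proves the claim.

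Suppose now that $(\lambda_0,0)$ is high and $\lambda_0$ is ergodic. Iterating the claim gives high pairs $(\lambda_c,c)$ with $\lambda_{c+1}=\lambda_c\oplus c^{l_c}$. Let $Q$ be the law that extends all the $\lambda_c$. It is obtained from $\lambda_0$ by adding constant tracks whose values tend to infinity, so $Q\in H_1$.

Any choice of points $\rho_c\in[\lambda_c,c]$ converges to $Q$ by (T1). Upper semicontinuity gives $u(Q)\ge\delta$, a contradiction. So no pair $(\lambda,0)$ with $\lambda$ ergodic is high.

Finally, every nonempty relatively open subset of $K_0$ contains some $P\in H_0$. By (T1) it contains $[\pi_kP,0]$ for large $k$, and hence a point where $u<\delta$. The closed set $\{u\ge\delta\}\cap K_0$ is therefore nowhere dense in $K_0$. ∎

### 5.3 (WA) does not imply (SA)

Keep $H_0$. Let $H_1$ now consist of the ergodic laws under which $y_n\to\infty$ in probability.

The continuous affine functions $a_n(\rho)=\mathbb E_\rho\min(1,\alpha y_n/2)$ are at most $\alpha/2$ on $H_0$, and they tend to $1$ on $H_1$. By (2), the sets
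$$B_k=\{Q\in H_1:\ a_n(Q)\ge1-\alpha/2\text{ for all }n\ge k\}$$
satisfy the criterion of Theorem 1(d). So (WA) holds.

Let $(u_m)$ be any increasing sequence of nonnegative usc affine functions with $u_m\le1$ on $K_0$. We construct $Q\in H_1$ with $u_m(Q)<2$ for all $m$. By Theorem 1(b), this shows that (SA) fails.

For a stationary law $\lambda$ of $k$ tracks and an integer $c\ge0$, put
$$\langle\lambda,c\rangle=\{\rho:\ \pi_k\rho=\lambda,\ \ \mathbb E_\rho y_n\le c+1\text{ for }n>k,\ \ \mathbb E_\rho y_n=0\text{ for all large }n\}.$$
Call $(\lambda,c)$ *low* if $\sup_mu_m\le1$ on $\langle\lambda,c\rangle$. A low pair stays low if $\lambda$ is extended by finitely many tracks of mean at most $c+1$.

**Step A.** *If $(\lambda,c)$ is low, then $(\lambda\oplus c^l,c+1)$ is low for some $l\ge1$.*

Suppose not. Choose $\rho_1\in\langle\lambda\oplus c^1,c+1\rangle$ with $\sup_mu_m(\rho_1)>1$. Choose $l\ge1$ so that its tracks beyond $k+l$ vanish. Then choose $\rho_2\in\langle\lambda\oplus c^l,c+1\rangle$ with $\sup_mu_m(\rho_2)>1$.

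On each track beyond $k$, one of the two means is at most $c$ and the other is at most $c+2$. So $(\rho_1+\rho_2)/2\in\langle\lambda,c\rangle$. The $u_m$ are affine and increasing, so $u_m>1$ at this point for large $m$. This is a contradiction.

**Step B.** *Let $(\lambda,c)$ be low with $\lambda$ ergodic, and let $m\ge1$. Then $\lambda$ has an ergodic extension $\lambda'$ by finitely many tracks such that:*

- *each new track takes values in $\{0,c\}$, and at time $1$ equals $c$ with probability at least $1-1/m$;*
- *$u_m(\rho)<2$ for every $\rho\in K_Y$ that extends $\lambda'$.*

We choose $k=k_0<k_1<\dots<k_m$ recursively. Given $k_{i-1}$, consider the law that extends $\lambda$ by the constant $c$ on the tracks in $(k,k_{i-1}]$, and by $0$ on all later tracks. It lies in $\langle\lambda,c\rangle$, so $u_m\le1$ there.

Let $\sigma_i$ be obtained from this law by setting all tracks beyond $k_i$ equal to $c$. By (T1) and upper semicontinuity, we can choose $k_i$ so large that $u_m(\sigma_i)<2$. Thus $\sigma_i$ equals $0$ on the tracks in $(k_{i-1},k_i]$, and equals $c$ on all other tracks beyond $k$. The average $\sigma=\frac1m\sum_i\sigma_i$ satisfies $u_m(\sigma)<2$.

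Let $I_t$ be the stationary Markov chain on $\{1,\dots,m\}$ that at each step is redrawn uniformly with probability $p>0$, and otherwise stays where it is. Run it independently of the first $k$ tracks, which have law $\lambda$. At time $t$, give the tracks beyond $k$ the values they have under $\sigma_{I_t}$.

The resulting law $\sigma^p$ is ergodic, since it is a factor of the product of an ergodic system and a mixing system. As $p\to0$ we have $\sigma^p\to\sigma$, so $u_m(\sigma^p)<2$ for some $p$. By (T1) and upper semicontinuity, $\lambda'=\pi_{k'}\sigma^p$ has the required properties for large $k'$.

**Conclusion.** Let $\lambda_0$ consist of one zero track. Then $(\lambda_0,0)$ is low, because $\langle\lambda_0,0\rangle\subset K_0$.

Given a low pair $(\lambda_c,c)$ with $\lambda_c$ ergodic, apply Step B with $m=c+1$. The resulting pair $(\lambda',c)$ is still low. Step A then gives a low pair $(\lambda_{c+1},c+1)$ with $\lambda_{c+1}$ ergodic.

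The law $Q$ that extends all the $\lambda_c$ is an inverse limit of ergodic laws, so it is ergodic. Each track added at stage $c$ equals $c$ at time $1$ with probability at least $1-1/(c+1)$. Hence $Q\in H_1$. By Step B, $u_m(Q)<2$ for every $m$. ∎

### 5.4 A countable hypothesis that is weakly but not strongly testable

We build a simplex in the style of Bishop and de Leeuw [BdL] and embed it in $K$.

**A compact space.** A *node* is a finite, possibly empty, sequence of integers $\ge2$. Let $\mathcal N$ be the set of nodes. For a node $s$ with $k$ entries, put
$$|s|=\sum_i(1+s_i),\qquad t_s=\frac1{k+2}.$$
Let $p_s$ and $q_s$ be the sequences obtained by appending $0$ and $1$ to $s$, respectively. A *branch* is an infinite sequence of integers $\ge2$.

Let $Z$ consist of all nodes, all $p_s$ and $q_s$, and all branches. Code a sequence $(s_1,s_2,\dots)$ by the binary string $0^{s_1}1\,0^{s_2}1\cdots$, padded with zeros if the sequence is finite. This identifies $Z$ with a closed subset of $\{0,1\}^{\mathbb N}$. The following facts are immediate from the coding.

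- The set $[s]$ of points of $Z$ extending the node $s$ is clopen and has diameter at most $2^{-|s|}$.
- The points $p_s$ and $q_s$ are isolated.
- The sets $[sb]$ converge to the point $s$ as the integer $b$ tends to infinity.

**A simplex.** Define
$$Rf(s)=f(s)-(1-t_s)f(q_s)-t_sf(p_s).$$
By uniform continuity, $R$ is a bounded operator from $C(Z)$ to $c_0(\mathcal N)$. Let $\mathbb A=\ker R$, which contains the constants. Let $\Sigma$ be the state space of $\mathbb A$, a metrizable compact convex set.

The adjoint of $R$ is
$$R^*\gamma=\sum_s\gamma_s\big(\delta_s-(1-t_s)\delta_{q_s}-t_s\delta_{p_s}\big),\qquad\gamma\in\ell^1(\mathcal N).$$
The restriction of $R^*\gamma$ to $\mathcal N$ is $\gamma$, so $R^*$ is bounded below. By the closed range theorem, $\mathbb A^\perp$ is the range of $R^*$.

It follows that each state is represented by exactly one probability measure on $Z\setminus\mathcal N$. For existence, extend the state to $C(Z)$, and move the mass at each node $s$ to $q_s$ and $p_s$ in the proportions $1-t_s$ and $t_s$. For uniqueness, the difference of two such measures is some $R^*\gamma$ that vanishes on $\mathcal N$, so $\gamma=0$.

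Thus $\Sigma$ is affinely isomorphic to the set of probability measures on $Z\setminus\mathcal N$, and so it is a Choquet simplex. The evaluation map $e:Z\to\Sigma$ is continuous, and it maps $Z\setminus\mathcal N$ bijectively onto the extreme points. Also
$$e(s)=(1-t_s)e(q_s)+t_se(p_s).\tag{3}$$

By [LOS], regard $\Sigma$ as a closed face of the binary simplex $K$. Put
$$H_1=\{e(p_s):s\in\mathcal N\},\qquad H_0=E\setminus H_1 .$$

**(W) holds.** For $n\ge1$ let $D_{s,n}=\{s\}\cup\bigcup_{b>n}[sb]$, a clopen subset of $Z$. Define
$$f_n=\sum_{|s|\le n}\big(1_{\{p_s\}}+t_s1_{D_{s,n}}\big).$$
The sum is finite, and the sets $\{p_s\}$, $\{q_s\}$, $D_{s,n}$ with $|s|\le n$ are pairwise disjoint. So $f_n$ is continuous and $0\le f_n\le1$.

If $|s|\le n$, the values of $f_n$ at $s,p_s,q_s$ are $t_s,1,0$. If $|s|>n$, these three values are equal. Hence $f_n\in\mathbb A$.

Clearly $f_n(p_s)\to1$ and $f_n(q_s)\to0$. At a branch $z$, either $f_n(z)=0$, or $f_n(z)=1/(k+2)$ for some $k$ with $z_{k+1}>n$. Such $k$ must tend to infinity with $n$, so $f_n(z)\to0$.

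View $f_n$ as a continuous affine function on $\Sigma$. We extend it by Edwards' separation theorem [Al, Chapter II]: on a simplex, a continuous affine function can be inserted between a usc convex function and a lower semicontinuous concave function that dominates it. Apply this to the extensions of $f_n$ by $0$ and by $1$ off the closed face $\Sigma$. We obtain a continuous affine extension of $f_n$ from $K$ to $[0,1]$. By Theorem 1(e), the pair $(H_0\cap\Sigma,H_1)$ satisfies (W).

The indicator $1_\Sigma$ and the distributional distance to $\Sigma$ are both usc and convex on $K$. By Theorem 1(a), the pair $(E\setminus\Sigma,E\cap\Sigma)$ satisfies (S). The product of the two tests shows that $(H_0,H_1)$ satisfies (W).

**(S) fails.** Let $u_1,u_2,\ldots\in\mathcal C$ vanish on $H_1$, and put
$$w_m(s)=\sup_{z\in[s]}u_m(e(z))<\infty .$$
By (3) and convexity, $u_m(e(s))\le(1-t_s)w_m(s)$. By upper semicontinuity,
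$$\limsup_{b\to\infty}w_m(sb)\le(1-t_s)w_m(s).$$
We can therefore choose a branch $z$, one entry at a time, whose initial segments $s^k$ satisfy
$$w_m(s^{k+1})\le\frac{k+1}{k+2}\,w_m(s^k)+2^{-k}\qquad\text{for all }m\le k.$$
Multiplying by $k+2$ shows that, for each $m$, the sequence $(k+1)w_m(s^k)$ is bounded. So $u_m(e(z))=0$ for every $m$, although $e(z)\in H_0$.

Thus no convex-$F_\sigma$ set disjoint from $H_1$ contains $H_0$. By Theorem 1(a), (S) fails. This completes the proof of Theorem 3. ∎
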